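# Exact constraints on zero-momentum Cooper pairs and their bunching in a two-dimensional Fermi gas near the Berezinskii-Kosterlitz-Thouless transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pair momentum distribution $n_{\mathbf Q}$ and the pair correlation function $g_1(r)$ of a two-dimensional attractive Fermi gas, regularized on a lattice, without any many-body approximation. Matsumoto, Inotani, and Ohashi found, in a $T$-matrix approximation at strong coupling, that a normal gas can imitate the reported signatures of the Berezinskii-Kosterlitz-Thouless (BKT) transition. We prove that, at every coupling, $n_{\mathbf Q=0}$ passes any finite threshold before a uniform gas can leave the normal phase. We then show where the imitation ends. An exact inequality, valid in any trap and independent of the coupling and the cutoff, ties the width of the peak in $n_{\mathbf Q}$ to the bunching factor $g_2$ of the zero-momentum pairs. In a large uniform system, $g_2$ tends to the thermal value 2 throughout the normal phase. A true power law $g_1\sim r^{-\eta}$ with any $\eta<2$ keeps it below 2 by a finite amount. This covers both the BKT exponent $1/4$ and the reported value $1.4$.

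## I. Introduction

The BKT transition [1] was reported in a two-dimensional $^6$Li gas on the basis of two observations. One was a rapid growth of the number of pairs with zero center-of-mass momentum [2]. The other was a decay $g_1(r)\sim r^{-\eta}$ with $\eta\simeq1.4$ [3].

Matsumoto, Inotani, and Ohashi [4] reproduced both observations with a $T$-matrix approximation (TMA), which has no transition at all. Their analysis concerns a uniform gas with $\ln(k_{\rm F}a_{\rm 2D})<0$. They left open the weak-coupling side, as well as the problem of identifying the BKT phase unambiguously. A related fluctuation theory was given in Ref. [5]. Boettcher and Holzmann [6] later used spin-wave theory to attribute the large exponent to averaging over a superfluid core and a normal rim. Superfluidity has since been observed in a box trap [7], and the transition has been computed by quantum Monte Carlo [8] and renormalization-group methods [9].

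These calculations are approximate or numerical, however, and much less is known rigorously. Pair correlations obey a power-law upper bound [10], and a Lee-Yang theorem in a pairing field was proved recently [11]. Finite-size criteria for exponential decay exist for classical ferromagnets [12] and for the quantum XY model [13], but they do not cover the Fermi gas.

In this paper we obtain two exact results. First, the central conclusion of Ref. [4], that an enhanced $n_{\mathbf Q=0}$ does not establish the transition, holds for the full Hamiltonian at every coupling. Second, and this is our main result,

$$
\left[1-\frac{\bar n_{\mathbf Q}}{\bar n_0}-\frac{Q^2}{8m\delta}\right]_+^2\le\frac{5N_\delta Q^2}{8mT}\,(2-\bar g_2)\qquad\text{for every }\delta>0 .\tag{1}
$$

Here bars denote zero-Matsubara-frequency components, $N_\delta$ is the atom number at chemical potential $\mu+\delta$, and $[x]_+=\max(x,0)$. A narrow peak in a gas of finite compressibility therefore requires subthermal pair statistics.

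We note that interference and noise statistics are established probes of low-dimensional Bose gases [14]. The use of Lee-Yang zeros to control fourth cumulants goes back to Newman [15], and our boost argument is of the Mermin-Wagner-Hohenberg type [16]. To our knowledge, Eq. (1) is new.

Section II defines the model and collects the tools. Section III treats $n_{\mathbf Q=0}$ in the normal state. Section IV derives Eq. (1) and applies it to power-law correlations. Auxiliary derivations are in the appendices. We set $\hbar$, $k_{\rm B}$, and the lattice spacing to unity, and write $\beta=1/T$.

## II. Formulation

We regularize the contact interaction on a square lattice with $V$ sites:

$$
H=-t\sum_{\langle xy\rangle}(E_{xy}+E_{yx})+\sum_x(4t+w_x-\mu)E_{xx}-U\sum_x\Delta_x^\dagger\Delta_x .\tag{2}
$$

Here $E_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$, $\Delta_x=c_{x\downarrow}c_{x\uparrow}$, $t=1/(2m)$, and $w_x$ is any real trap potential. The coupling $U\ge0$ is arbitrary, so both sides of the crossover are included. The lattice is a finite subset of $\mathbb Z^2$ or an $L\times L$ torus. Averages are grand canonical, with $T>0$.

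The pair momentum distribution and the bunching factor are defined by

$$
\Phi_{\mathbf Q}=\frac1{\sqrt V}\sum_xe^{-i\mathbf Q\cdot x}\Delta_x,\qquad n_{\mathbf Q}=\langle\Phi_{\mathbf Q}^\dagger\Phi_{\mathbf Q}\rangle,\qquad g_2=\frac{\langle\Phi_0^{\dagger2}\Phi_0^2\rangle}{n_0^2}.\tag{3}
$$

In a uniform gas, $n_{\mathbf Q}$ is the Fourier transform of $g_1(x)=\langle\Delta_x^\dagger\Delta_0\rangle$. In a trap it is the trap-averaged distribution. Reference [4] instead defines $n_{\mathbf Q}$ through the TMA number equation. In the molecular limit, both are proportional to the molecular distribution at small $Q$.

With $O(\tau)=e^{\tau H}Oe^{-\tau H}$, $\bar\Phi_{\mathbf Q}=T\int_0^\beta\Phi_{\mathbf Q}(\tau)d\tau$, and $\bar\Phi^\dagger_{\mathbf Q}=T\int_0^\beta\Phi^\dagger_{\mathbf Q}(\tau)d\tau$, the static counterparts are

$$
\bar n_{\mathbf Q}=\langle\mathcal T\,\bar\Phi^\dagger_{\mathbf Q}\bar\Phi_{\mathbf Q}\rangle,\qquad\bar g_2=\langle\mathcal T\,\bar\Phi_0^{\dagger2}\bar\Phi_0^2\rangle/\bar n_0^2 ,\tag{4}
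$$

where $\mathcal T$ denotes time ordering.

For a real orbital $f$, let $\Delta(f)=c_\downarrow(f)c_\uparrow(f)$, with $c_\sigma(f)=\sum_xf_xc_{x\sigma}$. Let each $O_j$ be an operator of the form $\Delta(f_j)$ or $\Delta^\dagger(f_j)$. For any times $\tau_j\in[0,\beta]$, and any ordering at equal times,

$$
P(z)=\Big\langle\mathcal T\prod_j\big[1+z_jO_j(\tau_j)\big]\Big\rangle\ne0\quad\text{if all }\operatorname{Re}z_j>0 .\tag{5}
$$

This is a time-dependent form of the Lee-Yang property [11]. We claim no novelty for it, but give a short proof in Appendix A.

Equation (5) has two consequences that we need. The first is a substitute for Wick's theorem. Let 1, 2 label pair creators and 3, 4 pair annihilators. Their time-ordered correlators are nonnegative and satisfy (Appendix A)

$$
\big|G_{1234}-G_{13}G_{24}-G_{14}G_{23}\big|\le2\sqrt{G_{13}G_{24}G_{14}G_{23}} .\tag{6}
$$

For the second, write $z=(a,b)$, where $a$ multiplies the creators and $b$ the annihilators. Number conservation allows us to write

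$$
P(sa,b)=P(a,sb)=\prod_j[1+s\lambda_j(a,b)],\qquad p_k(a,b)=\sum_j\lambda_j^k .\tag{7}
$$

The function $p_1$ is bilinear, and $p_2$ is quadratic in each of $a$ and $b$. If $a,b\ge0$ componentwise, then all $\lambda_j\ge0$, and

$$
\ln P(a,b)\ge p_1(a,b)-\tfrac12p_2(a,b).\tag{8}
$$

For arbitrary complex $a,b$, with componentwise moduli $|a|,|b|$,

$$
\ln|P(a,b)|\le\operatorname{Re}p_1(a,b)+2p_2(|a|,|b|).\tag{9}
$$

These bounds are derived in Appendix B. They hold for sources of any strength.

## III. Enhancement of $n_{\mathbf Q=0}$ in the normal state

In this section the gas is uniform ($w_x=0$ on a torus), and $|x|$ is the maximum-norm distance. Let $G(x,\tau)=\langle\mathcal T\Delta_x^\dagger(\tau)\Delta_0\rangle$, extended periodically in $\tau$. Positivity and Hölder's inequality give $0\le G\le1$. We define $\xi$ as the smallest positive integer for which

$$
G(x,\tau)\le2^{-\lfloor|x|/\xi\rfloor}\quad\text{for all }x,\tau .\tag{10}
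$$

For an $\ell\times\ell$ window $B$, let $n_0(\ell)=\ell^{-2}\sum_{x,y\in B}g_1(x-y)$. Since $g_1\ge0$, we have $n_0(\ell)\le n_0$. We call a point $(T,\mu,U)$ *normal* if $n_0^\infty=\limsup_{L\to\infty}n_0$ is finite.

The following statements hold at every coupling. Below, $c$ and $C$ are positive numerical constants that may change from line to line.

**(i)** For every window with $6\le\ell<\xi$,

$$
n_0(\ell)+1\ge c\,(T/t)^2\ln\ell .\tag{11}
$$

Moreover,

$$
c\sqrt{n_0}\le\xi\le6+\exp\!\big[C(t/T)^2(n_0+1)\big].\tag{12}
$$

Hence a point is normal if and only if $g_1$ decays exponentially, uniformly in $L$.

**(ii)** The function $n_0^\infty$ is continuous, with values in $[0,\infty]$. The normal phase is therefore open. At distance $d$ from a non-normal point,

$$
n_0^\infty\ge c'\ln(1/d)-C',\tag{13}
$$

with constants that are uniform on compact parameter sets.

**(iii)** The bunching factor obeys

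$$
0\le(2-g_2)\,n_0^2\le C\xi^6/V .\tag{14}
$$

Thus $g_2\to2$ as $L\to\infty$ at every normal point.

To prove these statements, we start from the commutator

$$
[\Delta(f),\Delta^\dagger(f')]=(f\cdot f')^2-(f\cdot f')\sum_\sigma c_\sigma^\dagger(f')c_\sigma(f).\tag{15}
$$

Let $u,v$ be neighbors. Choose $f=e_v$, and either $f'=e_v$ or $f'=(e_u+e_v)/\sqrt2$. Equation (15) then expresses $E_{vv}$ and $E_{uv}$ through constants and products of one pair creator with one pair annihilator.

For a unit vector $f$ supported on $\{u,v\}$, the correlator $\langle\mathcal T\Delta_x^\dagger(\tau)\Delta(f)\rangle$ is a nonnegative quadratic form in $f$. It is therefore at most its trace, $G(x-u,\tau)+G(x-v,\tau)$. The same holds with creators and annihilators exchanged.

Put $\hat G(x,\tau)=\sum_{|e|\le1}G(x+e,\tau)\le9$. Let $O_u$ be any of $E_{uu}$, $E_{uv}$, $E_{vu}$, or $\Delta_u^\dagger\Delta_u$. Equation (6) gives

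$$
\big|\langle\mathcal T\Delta_x^\dagger(\tau)\Delta_0O_u(s)\rangle-G(x,\tau)\langle O_u\rangle\big|\le C\big[\sqrt{G(x,\tau)W}+W\big],\tag{16}
$$

where $W=\hat G(x-u,\tau-s)\,\hat G(u,s)$.

We next use a local Ward identity, as Aizenman and Simon did for classical spins [12]. Let $N_k$ count the atoms in the square $|u|\le k$, and take $|x|>k$. The function $\langle\mathcal T\Delta_x^\dagger(\tau)N_k(s)\Delta_0\rangle$ is continuous at $s=\tau$. Its values at $s=\beta^-$ and $s=0^+$ differ by $2G(x,\tau)$, because $[\Delta_0,N_k]=2\Delta_0$. Thus

$$
2G(x,\tau)=\int_0^\beta ds\,\big\langle\mathcal T\Delta_x^\dagger(\tau)\Delta_0\,[H,N_k](s)\big\rangle .\tag{17}
$$

The operator $[H,N_k]$ has zero mean. It is a sum of terms $\pm t(E_{uv}-E_{vu})$ over the bonds leaving the square.

Let $M(x)=\sup_\tau G(x,\tau)$ and $M'=\max_{|y-x|\le k+1}M(y)$. Inserting Eq. (16) into Eq. (17), we obtain

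$$
M(x)\le\theta_k\big[\sqrt{M(x)M'}+M'\big]\le2\theta_kM',\qquad\theta_k=Ct\sum_{|u|=k}\int_0^\beta ds\sqrt{\hat G(u,s)} .\tag{18}
$$

If $\theta_k\le1/4$, iteration gives $\xi\le k+1$. Consequently, when $\ell<\xi$, we have $\theta_k>1/4$ for all $1\le k\le K=\lfloor\ell/2\rfloor-1$.

To bound the $\theta_k$ from above, let $\Phi_B=\ell^{-1}\sum_{x\in B}\Delta_x$. By the spectral representation, $\langle\Phi_B^\dagger(s)\Phi_B\rangle$ is convex in $s$. Its values at $s=0$ and $s=\beta$ are at most $n_0(\ell)+1$, since $[\Phi_B,\Phi_B^\dagger]\le1$. Each displacement with $|u|\le\ell/2$ occurs at least $\ell^2/4$ times in $B$. Therefore $\sum_{|u|\le K}\hat G(u,s)\le36[n_0(\ell)+1]$.

The ring $|u|=k$ has $8k$ sites, so the Cauchy-Schwarz inequality yields

$$
\frac1{16}\sum_{k=1}^K\frac1k\le\sum_{k=1}^K\frac{\theta_k^2}{k}\le C(\beta t)^2[n_0(\ell)+1].\tag{19}
$$

This proves Eq. (11). The upper bound in Eq. (12) follows by taking $\ell=\xi-1$, and the lower bound by summing Eq. (10).

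For (ii), note that $\beta H$ is linear in $(\beta t,\beta\mu,\beta U)$. Each derivative of $n_0=\sum_xg_1(x)$ is therefore a sum over $x,u$ of the connected correlators in Eq. (16), averaged over $s$. Each of these is at most $C\sqrt W$, so Eq. (10) gives $|\nabla n_0|\le C\xi^4$.

By Eq. (12), on a compact convex parameter set we then have $|\nabla n_0|\le\kappa e^{\kappa n_0}$, with $\kappa$ independent of $L$. Thus $e^{-\kappa n_0}$ has Lipschitz constant at most $\kappa^2$ for every $L$. Its lower limit $e^{-\kappa n_0^\infty}$ inherits this property, which proves (ii).

For (iii), sum Eq. (6) over four equal-time positions and bound one of the four factors on the right by 1. This gives
$$|2-g_2|\,n_0^2\le\frac2V\Big[\sum_x\sqrt{g_1(x)}\Big]^3\le\frac{C\xi^6}{V}.$$
The sign follows from $p_2=(2-g_2)n_0^2/2\ge0$ for uniform equal-time sources. Finally, $n_0\ge g_1(0)$, the double occupancy. This stays positive as $L\to\infty$, since thermal states of a bounded finite-range interaction are faithful on local observables.

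Statement (ii) is the exact counterpart of the TMA result of Ref. [4]. Take any continuous cooling path that starts in the normal phase, and any finite threshold for $n_0^\infty$. Either the path never leaves the normal phase, or the threshold is exceeded strictly before it does. In the latter case $\xi$ grows without bound on the way. By Eq. (11), the normal gas then has arbitrarily wide windows on which $g_1$ decays, in the summed sense, no faster than $r^{-2}$.

## IV. Peak width, pair bunching, and power-law behavior of $g_1(r)$

We now derive Eq. (1). It holds for every finite lattice, every trap $w_x$, every $U\ge0$, and every $T>0$. With open boundaries, $\mathbf Q$ is arbitrary. On a torus we require $\mathbf Q\in(4\pi/L)\mathbb Z^2$, so that each atom can be boosted by $\mathbf Q/2$.

The idea is to compare the responses to a pair field at rest and to a moving one. For real $h$, define

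$$
Z_{\mathbf Q}(h)=\frac{\operatorname{Tr}\exp[-\beta H+h(\Phi_{\mathbf Q}+\Phi_{\mathbf Q}^\dagger)]}{\operatorname{Tr}e^{-\beta H}} .\tag{20}
$$

In Eq. (5), place $\Delta_x^\dagger$ and $\Delta_x$ at every site on $J$ equally spaced time slices, with sources $he^{\pm i\mathbf Q\cdot x}/(J\sqrt V)$. By the Trotter formula, $P\to Z_{\mathbf Q}(h)$ as $J\to\infty$, locally uniformly in $h$. Comparing Taylor coefficients shows that $p_1\to h^2\bar n_{\mathbf Q}$. At $\mathbf Q=0$ it also shows that $p_2\to h^4\bar n_0^2(2-\bar g_2)/2$, so $\bar g_2\le2$.

With $y=h^2\bar n_0$, Eqs. (8) and (9) become

$$
\ln Z_0\ge y-\tfrac14(2-\bar g_2)y^2,\qquad\ln Z_{\mathbf Q}\le\frac{\bar n_{\mathbf Q}}{\bar n_0}\,y+(2-\bar g_2)y^2 .\tag{21}
$$

These two functions cannot differ by more than the cost of a boost. The transformation $c_{x\sigma}\to e^{i\mathbf Q\cdot x/2}c_{x\sigma}$ turns $\Phi_{\mathbf Q}$ into $\Phi_0$. It multiplies the hopping in direction $\alpha$ by $e^{\pm iQ_\alpha/2}$.

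Let $\langle\cdot\rangle_h$ be the Gibbs state belonging to $Z_0(h)$, and let $N(h)$ be its mean atom number. This state is real, so $\langle E_{xy}-E_{yx}\rangle_h=0$. Also $E_{xy}+E_{yx}\le E_{xx}+E_{yy}$. The Peierls-Bogoliubov inequality therefore gives

$$
\ln Z_0-\ln Z_{\mathbf Q}\le2\beta tN(h)\sum_\alpha\Big(1-\cos\frac{Q_\alpha}2\Big)\le\frac{N(h)Q^2}{8mT}.\tag{22}
$$

It remains to control the number of atoms drawn in by the pair field. The relative entropy of $\langle\cdot\rangle_h$ with respect to the unperturbed state is $\mathcal S=h\partial_h\ln Z_0-\ln Z_0$. At finite $J$ each $\lambda_j$ is proportional to $h^2$, so

$$
h\partial_h\ln P-\ln P=\sum_j\Big[\frac{2\lambda_j}{1+\lambda_j}-\ln(1+\lambda_j)\Big]\le\sum_j\lambda_j .
$$

Hence $\mathcal S\le y$. Let $\Xi(\mu)=\operatorname{Tr}e^{-\beta H}$. The Gibbs variational principle and the convexity of $\ln\Xi$ give

$$
\beta\delta\,N(h)\le\mathcal S+\ln\frac{\Xi(\mu+\delta)}{\Xi(\mu)}\le y+\beta\delta\,N_\delta .\tag{23}
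$$

Combining Eqs. (21)–(23), we find, for every $y\ge0$,

$$
\Big(1-\frac{\bar n_{\mathbf Q}}{\bar n_0}-\frac{Q^2}{8m\delta}\Big)y-\frac54(2-\bar g_2)y^2\le\frac{N_\delta Q^2}{8mT}.\tag{24}
$$

Maximizing over $y$ proves Eq. (1).

Neither $U$, the lattice spacing, nor the normalization of $\Phi_{\mathbf Q}$ appears in Eq. (1). It therefore carries over to the zero-range limit whenever the quantities in it converge.

As an example, suppose that $\bar n_{\mathbf Q}\le\bar n_0/2$ at some admissible $\mathbf Q$. Choosing $\delta=Q^2/(2m)$ gives

$$
2-\bar g_2\ge\frac{mT}{10N_\delta Q^2}.\tag{25}
$$

It is instructive to test Eq. (1) on the ideal molecular gas to which the TMA reduces [4]. There $\bar g_2=2$ and $\bar n_{\mathbf Q}\propto(Q^2/4m+|\mu_{\rm B}|)^{-1}$, and $N_\delta$ is finite for $\delta<|\mu_{\rm B}|/2$. Equation (1) then demands
$$1-\frac{\bar n_{\mathbf Q}}{\bar n_0}\le\frac{Q^2}{4m|\mu_{\rm B}|},$$
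which holds with equality to leading order in $Q$. The ideal gas can combine a narrow peak with thermal statistics only because its density diverges under a tiny increase of $\mu$.

Time-of-flight experiments measure equal-time quantities. Appendix C shows that

$$
\bar n_{\mathbf Q}=n_{\mathbf Q}+O(1),\qquad(2-\bar g_2)\bar n_0^2\le(2-g_2)n_0^2+O(n_0+1).\tag{26}
$$

The constants depend only on $\beta t$, $\beta U$, and $\beta\max_x|w_x-\mu|$. Thus the bars in Eq. (1) may be dropped, at the cost of corrections $O(1/n_0)$ inside the bracket and in $2-g_2$.

Now consider a box or torus of side $L$ with $w_x=0$, and suppose that $n_0\to\infty$ as $L\to\infty$. Take $\mathbf Q=(q/L,0)$ with $q$ fixed, and with $q\in4\pi\mathbb Z$ on a torus. Letting $L\to\infty$ and then $\delta\to0$, we obtain

$$
\liminf_{L\to\infty}(2-g_2)\ge\frac{8\pi}{5q^2}\,\frac{T}{T_{\rm F}}\Big(1-\limsup_{L\to\infty}\frac{n_{\mathbf Q}}{n_0}\Big)^2 .\tag{27}
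$$

Here $T_{\rm F}=\pi\rho/m$, where $\rho$ is the density, defined as the right derivative of the pressure with respect to $\mu$.

Finally, suppose that the gas on the torus has true algebraic order. By this we mean that $g_1(x)$ lies between two fixed positive multiples of $(1+|x|)^{-\eta}$, uniformly in $L$, with $0<\eta<2$. For $q=4\pi$, both
$$n_0=\sum_xg_1(x)\qquad\text{and}\qquad n_0-n_{\mathbf Q}=\sum_xg_1(x)(1-\cos\mathbf Q\cdot x)$$
are then of order $L^{2-\eta}$. A logarithmic correction, as expected at the BKT point, affects both sums in the same way. The right side of Eq. (27) is therefore positive. Together with Eq. (14), this gives

$$
\lim_{L\to\infty}g_2=2\quad\text{(normal)},\qquad\limsup_{L\to\infty}g_2<2\quad\text{(algebraic order, }\eta<2).\tag{28}
$$

If an exponent $\eta\simeq1.4$ is an artifact of a finite fitting window, as proposed in Ref. [4], then $2-g_2$ falls at least as fast as the inverse area. If it is a true exponent, $2-g_2$ stays bounded away from zero however large the system is. The distinction needs no fit to $g_1(r)$ and no assumption about vortices or spin waves.

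## V. Summary

We have derived exact constraints on the zero-momentum pairs of a two-dimensional attractive Fermi gas. At every coupling, bounded $n_{\mathbf Q=0}$ is equivalent to exponential decay of $g_1$, and $n_{\mathbf Q=0}$ diverges continuously at any boundary of the normal phase. A large but finite enhancement therefore cannot establish the transition. This removes both the TMA and the strong-coupling restriction from that conclusion of Ref. [4].

We have also shown that a narrow momentum peak forces subthermal bunching, through Eq. (1), which holds in any trap. The size dependence of $g_2$ separates the normal phase from algebraic order with any $\eta<2$.

The results have limits. We have not proved that a BKT phase exists, excluded $1.4$ as a true exponent, or determined the phase of the clouds in Refs. [2,3]. The estimates of Sec. III concern a uniform gas and depend on the cutoff through $t/T$. The guaranteed bunching deficit is small: in an open box with $q=2\pi$ and $T=T_{\rm F}/8$, the prefactor in Eq. (27) is $1/(20\pi)$. Spin-wave theory suggests a deficit of order unity deep in the BKT phase, and proving this remains open.

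## Appendix A: Derivation of Eqs. (5) and (6)

First let $U=0$. We use a monotone indefinite form, an idea known from sign-free quantum Monte Carlo [17]. Let $\mathsf h$ be the real symmetric one-body Hamiltonian, and put $d_x=c^\dagger_{x\downarrow}$. Up to a constant, $H=c_\uparrow^\dagger\mathsf hc_\uparrow-d^\dagger\mathsf hd$, while $\Delta(f)=d^\dagger(f)c_\uparrow(f)$.

Since $1+zO_j=e^{zO_j}$, the free-fermion trace formula shows that $P$ is a positive multiple of $\det(1+\mathsf M)$. The matrix $\mathsf M$ is a product of maps of three kinds:

$$
(\phi,\psi)\mapsto(e^{-s\mathsf h}\phi,\,e^{s\mathsf h}\psi),\qquad(\phi+zf(f\cdot\psi),\,\psi),\qquad(\phi,\,\psi+zf(f\cdot\phi)).
$$

The first preserves $\operatorname{Re}\phi^\dagger\psi$. The other two increase it by $\operatorname{Re}z\,|f\cdot\psi|^2$ and $\operatorname{Re}z\,|f\cdot\phi|^2$.

If $\mathsf M$ has an eigenvector with eigenvalue $-1$, the total increase vanishes. Every source factor then acts trivially along the trajectory of this vector. The vector is thus an eigenvector of the positive matrix $\operatorname{diag}(e^{-\beta\mathsf h},e^{\beta\mathsf h})$ with eigenvalue $-1$, which is impossible.

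For $U>0$, the Trotter formula inserts factors $1+\gamma\Delta_x^\dagger\Delta_x$ with $\gamma>0$. We produce each one by a contraction of Lieb-Sokal type [18]. Consider the class of polynomials that are either identically zero or nonzero whenever all variables have positive real part. By the Gauss-Lucas and Hurwitz theorems, it is closed under differentiation, setting a variable to zero, and limits [19].

Insert $(1+a\Delta_x^\dagger)(1+b\Delta_x)$, and write the resulting polynomial as $F_0+F_1a+F_2b+F_3ab$. If it belongs to the class, so does
$$F_1a^2+(F_0+\gamma F_3)a+\gamma F_2,$$
obtained by setting $b=\gamma/a$ and multiplying by $a$. Its derivative at $a=0$ is $F_0+\gamma F_3$, the required insertion. The Trotter limit therefore lies in the class. It is not identically zero because $P(0)=1$. This proves Eq. (5).

The polynomial $P$ has real coefficients, so it is positive for positive arguments, and its top coefficient is nonnegative. This gives the positivity of the correlators.

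For four insertions, the quadratic form $\mathsf q(z)=z_3z_4P(z_1,z_2,1/z_3,1/z_4)$ equals

$$
z_3z_4+G_{1234}z_1z_2+G_{13}z_1z_4+G_{24}z_2z_3+G_{14}z_1z_3+G_{23}z_2z_4 .
$$

It is positive at $e=(1,1,1,1)$. If it had two positive eigenvalues, some real $v$ would be $\mathsf q$-orthogonal to $e$ with $\mathsf q(v)=\mathsf q(e)$. Then $\mathsf q(e+iv)=0$, contradicting Eq. (5).

The form thus has exactly one positive eigenvalue, and its determinant is nonpositive. With $X=G_{1234}$, $Y=G_{13}G_{24}$, and $Y'=G_{14}G_{23}$, the determinant is a positive multiple of $(X-Y-Y')^2-4YY'$. This proves Eq. (6). Square-root exchange inequalities of this kind are known for stable polynomials [20].

## Appendix B: Derivation of Eqs. (8) and (9)

By number conservation, $P$ is invariant under $(a,b)\to(e^{-i\varphi}a,e^{i\varphi}b)$. Hence $P\neq0$ whenever all $a_i$ and $1/b_j$ lie in one open half-plane bounded by a line through the origin. Boundary cases below follow from Hurwitz's theorem and $P(0,b)=1$.

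**Nonnegative $b$.** Take $b>0$, real $a$, nonreal $s$, and $\epsilon>0$. The numbers $sa_i+\epsilon$ and $1/b_j$ lie on the same side of the line $s\mathbb R$. Letting $\epsilon\to0$ shows that all $\lambda_j(a,b)$ are real. Thus $p_2(\cdot,b)$ is positive semidefinite for $b\ge0$.

If also $a\ge0$, then $P(sa,b)$ has no positive root, so $\lambda_j\ge0$. Equation (8) follows from $\ln(1+\lambda)\ge\lambda-\lambda^2/2$.

For $b\ge0$, the polynomial $P(\cdot,b)$ has no zeros with all $\operatorname{Im}a_i>0$. Its restriction to two variables has the form $1+\alpha a_i+\alpha'a_j+\gamma a_ia_j$. Solving for its zeros shows that $\gamma\le\alpha\alpha'$. The corresponding restriction of $p_2$ is
$$\alpha^2a_i^2+\alpha'^2a_j^2+2(\alpha\alpha'-\gamma)a_ia_j .$$
Therefore $p_2(\cdot,b)$ has nonnegative coefficients. All these statements also hold with $a$ and $b$ exchanged.

**Real $a,b$ of either sign.** We use a theorem of Borcea and Brändén [21], which rests on the Helton-Vinnikov theorem. It states that a real polynomial in $(s,s')$ with no zeros for $\operatorname{Im}s,\operatorname{Im}s'>0$ equals $\pm\det(sA+s'B+F)$, with $A,B$ positive semidefinite and $F$ real symmetric.

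Split $z=(a,b)=z_+-z_-$ into positive and negative parts. The polynomial $P(-isz_+-is'z_-)$ is real because $P$ is even, and it satisfies the hypothesis. It equals 1 at the origin, so it has the form $\det[1+F^{-1}(sA+s'B)]$.

Put $S=(A+B)^{1/2}$ and $\mathsf K=SF^{-1}S$. We can write $A-B=S\Theta S$ with $\|\Theta\|\le1$. Setting $s'=\pm s$ gives

$$
\det(1+s\mathsf K)=\prod_j[1-s^2\lambda_j(|a|,|b|)],\qquad\det(1+s\mathsf K\Theta)=\prod_j[1-s^2\lambda_j(a,b)].
$$

By Weyl's inequality between eigenvalues and singular values,

$$
\sum_j|\lambda_j(a,b)|^2\le\tfrac12\|\mathsf K\Theta\|_4^4\le\tfrac12\operatorname{tr}\mathsf K^4=p_2(|a|,|b|).\tag{B1}
$$

**Complex $a,b$.** The function $R=\ln|P|-\operatorname{Re}p_1$ is plurisubharmonic. It obeys $R\le\frac12\sum_j|\lambda_j|^2$, because $\ln|1+\lambda|\le\operatorname{Re}\lambda+|\lambda|^2/2$.

Apply the sub-mean-value inequality to $R(a+\zeta a^*,\,b+\zeta'b^*)$ on the circles $\zeta=e^{2i\varphi}$ and $\zeta'=e^{2i\varphi'}$. On these circles,
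$$a_i+\zeta a_i^*=2e^{i\varphi}|a_i|\cos(\arg a_i-\varphi),$$
and similarly for $b$. The arguments are real up to overall factors, so Eqs. (7) and (B1) give

$$
R(a,b)\le8\,\Big\langle p_2\big(|a|\,|\cos(\arg a-\varphi)|,\ |b|\,|\cos(\arg b-\varphi')|\big)\Big\rangle_{\varphi,\varphi'} .
$$

The angular average of a product of two such cosine moduli is at most $1/2$. We use the nonnegativity of the coefficients of $p_2$, first in $a$ and then in $b$. This gives $R\le2p_2(|a|,|b|)$, which is Eq. (9). Related second-order bounds for stable polynomials appear in Ref. [22].

## Appendix C: Derivation of Eq. (26)

Let $(Y,Y)=T\int_0^\beta\langle Y^\dagger(\tau)Y\rangle d\tau$. The spectral representation and $1\le x\coth x\le1+x^2/3$ give the standard bound [23]

$$
0\le\tfrac12\langle\{Y^\dagger,Y\}\rangle-(Y,Y)\le\frac\beta{12}\langle[Y^\dagger,[H,Y]]\rangle .\tag{C1}
$$

For $Y=\Phi_{\mathbf Q}$, both the double commutator and $[Y,Y^\dagger]$ have norm $O(1)$. This proves the first part of Eq. (26).

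Write $\Phi=\Phi_0$ and $A=[H,\Phi]$. Then $(A,A)=T\langle[\Phi^\dagger,[H,\Phi]]\rangle=O(1)$. Equation (C1) with $Y=A$ gives $\langle\{A^\dagger,A\}\rangle=O(1)$.

Next take $Y=\Phi^2$. Its double commutator $[\Phi^{\dagger2},A\Phi+\Phi A]$ is a sum of eight products. Each contains $\Phi^\dagger$, one of $\Phi$ and $A$, and a commutator $D$. The operator $D$ is a volume average of bounded local operators.

The other two factors have norm $O(V^{1/2})$, and their commutators with $D$ have norm $O(V^{-1/2})$. We may therefore move $D$ to the middle at a cost $O(1)$. The Cauchy-Schwarz inequality then bounds each expectation by $O(n_0+1)$. The same reasoning applies to $[\Phi^2,\Phi^{\dagger2}]$. Hence

$$
(\Phi^2,\Phi^2)=g_2n_0^2+O(n_0+1).\tag{C2}
$$

A static source is the average of sources concentrated on single time slices. By Appendix B, $p_2$ is convex in either source when the other is nonnegative. Applying Jensen's inequality twice and letting $J\to\infty$, we obtain

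$$
\tfrac12(2-\bar g_2)\bar n_0^2\le T\int_0^\beta d\tau\Big[\langle\Phi^\dagger(\tau)\Phi\rangle^2-\tfrac12\langle\Phi^{\dagger2}(\tau)\Phi^2\rangle\Big]\le(n_0+1)^2-\tfrac12(\Phi^2,\Phi^2).
$$

The last step uses convexity in $\tau$, as in Sec. III. Inserting Eq. (C2) gives the second part of Eq. (26).
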